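\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Viscosity solutions]{Regularity and irregularity of viscosity solutions to the minimal surface system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Savin's $\eps$-regularity theorem with constants that depend only on the dimension, and we show that one component of the solution need not be flat. Without any flatness, a continuous viscosity solution is analytic in two variables, and analytic almost everywhere if its graph has finite area. It can be nowhere differentiable when the dimension and the codimension are at least three.
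\end{abstract}

\maketitle

\section{Introduction}

Minimal submanifolds of any codimension obey a maximum principle with respect to ambient functions. Savin \cite{S} took this principle as a definition of solution for the minimal surface system, and proved that it forces flat graphs to be smooth. In this paper we study how much of the flatness is needed.

The graph $\Gamma\subset\R^{n+m}$ of a $C^2$ map $u:\Omega\subset\R^n\to\R^m$ is minimal if
\be\label{MS}
g^{ij}u_{ij}=0,\qquad g_{ij}=\delta_{ij}+u_i\cdot u_j .
\ee
We write $X=(x,z)\in\R^n\times\R^m$, and $\triangle_LH$ for the trace of $D^2H$ on a subspace $L$.

\begin{defn}\label{d1}
A continuous map $u$ is a {\it viscosity solution} of \eqref{MS} if, whenever a $C^2$ function $H$ restricted to $\Gamma$ has a local maximum at $X$, there is an $n$-dimensional subspace $L$ with
$$L\perp\nabla H(X),\qquad \triangle_LH(X)\le0 .$$
\end{defn}

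This is the definition of \cite{S} in contrapositive form. It says that $\Gamma$ is an $(n,0)$-set in the sense of White \cite{Wh}, see \cite{D2}.

The main theorem of \cite{S} states that if $|u-l|\le\eps\le\eps_0$ in $B_1$, with $l(x)=b+Ax$, then $\|D^2u\|_{C^\alpha(B_{1/2})}\le C\eps$. Both $\eps_0$ and $C$ depend on $n$, $m$ and $|A|$. As a consequence, {\it a viscosity solution is an analytic classical solution near every point where it is differentiable.}

The later results are due to Dimler \cite{D1,D2} and concern {\it Lipschitz} viscosity solutions. He showed that their singular set has dimension less than $n$, that they are analytic if $n=2$, and that they are regular when close to a graph of codimension one. He also proved a gradient estimate for classical area-decreasing solutions with all components but one small. None of the results below assumes a Lipschitz bound.

Our first theorem removes the dependence on the slope and on the codimension. Derivatives are measured along the graph of $l$, that is, in the norm
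$$|e|_A:=(|e|^2+|Ae|^2)^{1/2}.$$

\begin{thm}\label{T1}
Let $u$ be a viscosity solution in $B_1$, and let $l(x)=b+Ax$ be arbitrary. If $|u-l|\le\eps\le\eps_0$ in $B_1$, then $u$ is analytic in $B_{1/2}$, and there
$$|\p_e^k(u-l)|\le C_k\,\eps\,|e|_A^k\qquad\mbox{for all } e\in\R^n,\ k\ge1 .$$
The constant $\eps_0$ depends only on $n$, and $C_k$ only on $n$ and $k$.
\end{thm}

Next, one component can be left free.

\begin{thm}\label{T2}
Let $u=(v,\hat u)$ be a viscosity solution in $B_1$, with $v$ scalar, and let $l(x)=b+Ax$ be an arbitrary affine map into $\R^{m-1}$. If
$$|v|\le M,\qquad |\hat u-l|\le\eps\le\eps_0(n,M)\qquad\mbox{in } B_1,$$
then $u$ is analytic in $B_{1/2}$, and there
$$|\p_e^kv|\le C|e|_A^k,\qquad|\p_e^k(\hat u-l)|\le C\eps|e|_A^k,\qquad C=C(n,M,k).$$
\end{thm}

With two free components there is no such estimate. Indeed, the classical solutions (compare \cite{O})
$$u(x)=\cosh\Big(\frac{x_1}{\sqrt{1+\tau^2}}\Big)\Big(\cos\frac{x_2}\tau,\ \sin\frac{x_2}\tau\Big)$$
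are uniformly bounded in $B_1$, while $|Du|\ge1/\tau$.

It remains to ask what survives with no flatness at all. Singular points do occur, see \cite{LO,NV,WY}, so the natural statement is that every viscosity solution is analytic outside a closed set of measure zero. We prove it in two situations, and then show that it is false in general.

\begin{thm}\label{T3}
If $n=2$, every viscosity solution is analytic. Moreover, there is an absolute constant $\eps_0$ such that, if $M\ge1$ and
$$|u(x)-u(x')|\le M|x-x'|+\eps_0\qquad\mbox{for } x,x'\in B_1,$$
then $|Du|\le2M$ in $B_{1/2}$.
\end{thm}

\begin{thm}\label{T4}
A viscosity solution whose graph has locally finite $\mathcal H^n$ measure is analytic outside a relatively closed set of measure zero.
\end{thm}

\begin{thm}\label{T5}
Let $n\ge3$, $m\ge3$, and let $\omega(r)>0$ tend to $0$ as $r\to0$. There is a viscosity solution $u:B_1\to\R^m$ such that
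$$\limsup_{r\to0}\frac{\osc_{B_r(x)}u}{\omega(r)}=\infty\qquad\mbox{for every } x\in B_1.$$
In particular there are viscosity solutions which are not differentiable, and not H\"older continuous, at any point.
\end{thm}

Thus almost everywhere regularity holds for all viscosity solutions if $n=2$ or $m=1$, and it fails completely if $n,m\ge3$. We do not decide the remaining case $m=2$, $n\ge3$. Nor do we improve the bound of \cite{D2} on the dimension of the singular set of Lipschitz solutions.

The comparison functions and the improvement of flatness in Section \ref{s2} follow \cite{S}. We replace the Harnack inequality and the compactness argument used there by a mean value inequality, which we prove by sliding paraboloids as in \cite{S1}. Arguments of this type were applied to $(n,0)$-sets by Santilli \cite{Sa}, and Lemma \ref{l6} is close to his work. In Theorem \ref{T3} the new part is the Lipschitz bound, whose proof is in the spirit of Rad\'o's arguments for saddle graphs \cite{R}; analyticity then comes from \cite{D2}. The construction for Theorem \ref{T5} was suggested by convex integration, and by the interlacing of level sets in the theory of monotone maps of $3$-manifolds \cite{Wa}.

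\section{Proof of Theorem \ref{T1}}\label{s2}

Given $l(x)=b+Ax$, we use the coordinates
$$y=Gx,\qquad w=z-l(x),\qquad G:=(I+A^TA)^{1/2},$$
so that $|y|=|x|_A$. We view $w=u-l$ as a function of $y$. In this section and the next, balls and derivatives refer to the variable $y$. A ball in $y$ is contained in the ball in $x$ with the same center and radius.

Let $V^y$, $V^w$ be the components of a vector $V$ in these coordinates. Then $V$ is the sum of $(0,V^w)$ and a vector of length $|V^y|$. Let $V_1,\dots,V_n$ be an orthonormal basis of $L$, and $\kappa^2:=\sum|V_i^w|^2$. We have $|V_i^y|\le1+\kappa$, and $|V_i^y\cdot V_j^y-\delta_{ij}|\le3\kappa$ if $\kappa\le1$. The matrix $\sum V_i^y\otimes V_i^y$ has the same eigenvalues as $(V_i^y\cdot V_j^y)$. Hence, for a function $\varphi(y)$,
\be\label{lap}
|\triangle_L\varphi-\triangle\varphi|\le C(n)\,\kappa\,\|D^2\varphi\|\qquad\mbox{if }\kappa\le1 .
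\ee

We say that $f$ is {\it $(\Lambda,\delta)$-subharmonic} if $\triangle\varphi\ge-\delta$ at every point where a $C^2$ function $\varphi$ touches $f$ locally from above with $|\nabla\varphi|\le\Lambda$, $\|D^2\varphi\|\le\Lambda$. The maximum of such an $f$ with a constant has the same property.

\begin{lem}\label{l1}
Let $\xi\in\R^m$ be a unit vector, and let $w'$ be the component of $w$ orthogonal to $\xi$. Assume $|w'|\le\eps$ in $B_1$, and let $\sigma\in(0,1]$. If $\eps$ is small depending only on $n,\sigma,\Lambda,\delta$, then
$$f:=\frac{\xi\cdot w}\eps+\sigma\frac{|w'|^2}{\eps^2}$$
is $(\Lambda,\delta)$-subharmonic in $B_1$.
\end{lem}

\begin{proof}
Let $\varphi$ be as in the definition. Then $H=\xi\cdot w/\eps+\sigma|w'|^2/\eps^2-\varphi(y)$ has a local maximum on $\Gamma$. Let $L$ be given by Definition \ref{d1}. The inequality $\triangle_LH\le0$ reads
$$\frac{2\sigma}{\eps^2}\sum|V_i^{w'}|^2\le\triangle_L\varphi\le n\Lambda(1+\kappa)^2,$$
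and $V_i\perp\nabla H$ gives
$$|\xi\cdot V_i^w|\le2|V_i^{w'}|+\eps\Lambda(1+\kappa).$$
Together they imply $\kappa\le C\eps(1+\kappa)$ with $C=C(n,\sigma,\Lambda)$. So $\kappa\le2C\eps$ for small $\eps$. Since $\triangle_L\varphi\ge0$, the claim follows from \eqref{lap}.
\end{proof}

A convex function $g$ is twice differentiable almost everywhere, and $\nabla g$ is injective on the set where $D^2g>0$. If $E$ is a measurable set of points of twice differentiability, the area formula therefore gives
\be\label{area}
\int_E\zeta(\nabla g)\det D^2g\le\int\zeta\qquad\mbox{for Borel }\zeta\ge0 .
\ee

\begin{lem}\label{l2}
Let $Z\subset\R^N$ be compact, $\psi\in C(Z)$, and $g(Y):=\max_{P\in Z}(Y\cdot P-\psi(P))$. Suppose $g$ is twice differentiable at $Y$. Put $P_0=\nabla g(Y)$, $S=D^2g(Y)$, and $T=(S+\gamma I)^{-1}$ with $\gamma>0$. Then $P_0$ is the maximizer for $Y$, and
$$P\mapsto Y\cdot P-\psi(P)+\tfrac12T(P-P_0)\cdot(P-P_0)$$
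has a local maximum on $Z$ at $P_0$.
\end{lem}

\begin{proof}
Every maximizer is a subgradient of $g$ at $Y$, so it equals $P_0$. Let $q=P-P_0$ and $h=Tq$. From $(Y+h)\cdot P-\psi(P)\le g(Y+h)$ we get
$$Y\cdot P-\psi(P)-g(Y)\le-h\cdot q+\tfrac12Sh\cdot h+o(|h|^2)=-\tfrac12Tq\cdot q-\tfrac\gamma2|h|^2+o(|h|^2).\qedhere$$
\end{proof}

\begin{lem}[Mean value inequality]\label{l3}
Given $\beta>0$ there are $\Lambda,\delta>0$, depending only on $n$ and $\beta$, such that if $f\in C(\overline B_1)$ is $(\Lambda,\delta)$-subharmonic in $B_1$ and $|f|\le2$, then
$$f(0)\le\frac1{|B_1|}\int_{B_1}f+\beta .$$
\end{lem}

\begin{proof}
Let $\alpha$ be small, and set $\gamma=\delta=\alpha^2$, $\Lambda=(3+1/\gamma)/\alpha$, $\rho=1-3\sqrt\alpha$. Define
$$p(y):=\max_{\eta\in\overline B_1}\Big(f(\eta)-\frac{|y-\eta|^2}{2\alpha}\Big),\qquad g(y):=\tfrac12|y|^2+\alpha p(y).$$
Then $g$ is as in Lemma \ref{l2}, with $\psi=|\eta|^2/2-\alpha f$. For $y\in B_\rho$ the maximizers satisfy $|\eta-y|^2\le8\alpha$, so they lie in $B_1$.

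By Lemma \ref{l2}, for a.e.\ $y\in B_\rho$ the function $f$ is touched from above at $\eta=\nabla g(y)$ by a quadratic polynomial with gradient $(\eta-y)/\alpha$ and Hessian $(I-T)/\alpha$. Both are bounded by $\Lambda$. Hence the eigenvalues $s_i$ of $S$ satisfy
$$\sum\frac1{s_i+\gamma}\le n+\gamma .$$
In particular $s_i\ge(1-(n+1)\gamma)(s_i+\gamma)$. The inequalities between the arithmetic, geometric and harmonic means give
$$\frac{\tr S}n\ge(\det S)^{1/n}\ge1-C\gamma .$$
Thus $\triangle p\ge-C\alpha$ a.e.\ in $B_\rho$, and also in the sense of distributions since $p$ is semiconvex. Using $p\le f(\nabla g)$, and \eqref{area} with $\zeta=(f+2)\chi_{B_1}$, we find
$$f(0)+2\le p(0)+2\le\frac1{|B_\rho|}\int_{B_\rho}(p+2)+C\alpha\le\frac{1+C\gamma}{|B_\rho|}\int_{B_1}(f+2)+C\alpha .$$
The lemma follows if $C\sqrt\alpha\le\beta$.
\end{proof}

\begin{prop}[Improvement of flatness]\label{p1}
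There are $\eps_1,\rho,C$ depending only on $n$ with the following property. If $|u-l|\le\eps\le\eps_1$ in $\{|x|_A<1\}$, then there is an affine map $\tilde l$ with slope $\tilde A$ such that
$$|u-\tilde l|\le\rho^{3/2}\eps\quad\mbox{in }\{|x|_{\tilde A}<\rho\},\qquad|(\tilde A-A)x|\le C\eps|x|_A .$$
\end{prop}

\begin{proof}
Let $W=w/\eps$, and let $\chi$ be the characteristic function of $B_{1/4}$ divided by $|B_{1/4}|$. Fix a small $\beta$. We apply Lemmas \ref{l1} and \ref{l3}, with $\sigma=\beta$ and after rescaling, in the balls $B_{1/4}(y)$, $|y|<3/4$. For $\eps$ small we get $\xi\cdot W\le\xi\cdot(\chi*W)+2\beta$ in $B_{3/4}$, for every unit vector $\xi$. Hence
$$|W-\chi*W|\le2\beta\ \mbox{ in }B_{3/4},\qquad|W-\chi*\chi*W|\le4\beta\ \mbox{ in }B_{1/2}.$$
Since $\nabla\chi$ is a finite measure and $|W|\le1$, the first and second derivatives of $\chi*\chi*W$ are bounded by $C(n)$ in $B_{1/2}$. So in $B_{2\rho}$ the map $W$ is within $4\beta+C\rho^2$ of an affine map of slope at most $C$. We choose $\rho$, and then $\beta$, so that this error is at most $\rho^{3/2}$. This defines $\tilde l$. Finally $\big||x|_{\tilde A}-|x|_A\big|\le C\eps|x|_A$, so $\{|x|_{\tilde A}<\rho\}$ is contained in $B_{2\rho}$.
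\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that, in the variable $y$,
\be\label{est}
|w|\le\eps\le\eps_0(n)\ \mbox{ in }B_1\quad\Longrightarrow\quad\|w\|_{C^k(B_{1/2})}\le C(n,k)\,\eps .
\ee
The theorem follows by using this in balls of radius $1/2$.

We iterate Proposition \ref{p1} at each point of $B_{3/4}$. The flatness decays geometrically, so the norms defined by the successive slopes stay within a factor $2$ of $|\cdot|_A$. This gives $\|w\|_{C^{1,1/2}(B_{3/4})}\le C\eps$. In particular $u$ is differentiable there, hence an analytic classical solution by \cite{S}. In the variable $y$ the system is $g^{ij}w_{ij}=0$, with
$$g_{ij}=\delta_{ij}+b_i\cdot w_j+b_j\cdot w_i+w_i\cdot w_j,\qquad b_i=AG^{-1}e_i,\quad|b_i|\le1 .$$
We apply the Schauder estimates to the scalar functions $\xi\cdot w$, take the supremum over $|\xi|=1$, and repeat. This proves \eqref{est} with constants independent of $m$ and $A$.
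\end{proof}

\section{Proof of Theorem \ref{T2}}

We write $z=(z_1,\hat z)$, and we use the coordinates $y=Gx$, $z_1$, $w=\hat z-l(x)$. Now a vector $V$ is the sum of $(0,0,V^w)$ and a vector with the same length as $(V^y,V^{z_1})$.

Let $N(q)=q/\sqrt{1+|q|^2}$. We use two classical facts about the minimal surface equation $\operatorname{div}N(\nabla h)=0$, see \cite[Chapter 16]{GT}. The Dirichlet problem in a ball with smooth data has a solution that is smooth up to the boundary. All derivatives of a solution are bounded in the interior in terms of $n$ and $\sup|h|$.

\begin{lem}\label{l4}
Given $M,\eta>0$ there is $\eps(n,M,\eta)>0$ such that, if $|v|\le M$ and $|w|\le\eps$ in $B_1$, then $|v-h|\le\eta$ in $B_{1/2}$ for some solution $h$ of the minimal surface equation in $B_{3/4}$ with $|h|\le M$.
\end{lem}

\begin{proof}
Suppose the lemma fails along a sequence $u_k$ with $\eps_k\to0$, where $m$ and $l$ may depend on $k$. We may assume that the graphs of $v_k$ converge locally in the Hausdorff sense to a closed subset of $B_1\times[-M,M]$. Let $\overline v(y)$ and $\underline v(y)$ be its largest and smallest heights over $y$. The first function is upper semicontinuous and the second is lower semicontinuous.

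\smallskip
{\it Step 1: $\overline v$ is a viscosity subsolution of the minimal surface equation, and $\underline v$ is a supersolution.}

Let $\varphi$ touch $\overline v$ strictly from above at $y_0$. Then $H=z_1-\varphi(y)+|w|^2/\eps_k$ has local maxima on $\Gamma_k$ over points that tend to $y_0$. For the corresponding subspaces $L$,
$$2\kappa^2/\eps_k\le\triangle_L\varphi\le C(1+\kappa)^2,\qquad|V_i^{z_1}-\nabla\varphi\cdot V_i^y|\le2\kappa .$$
Thus $\kappa\to0$, and along a subsequence the vectors $(V_i^y,V_i^{z_1})$ tend to an orthonormal basis of the tangent plane to the graph of $\varphi$ over $y_0$. The inequality $\triangle_L\varphi\ge0$ passes to the limit and gives $\operatorname{div}N(\nabla\varphi)(y_0)\ge0$. The proof for $\underline v$ is symmetric.

\smallskip
{\it Step 2: for a.e.\ $y_0$ there is an affine function $\overline a$ with $\overline a(y_0)=\overline v(y_0)$ and $\overline v\le\overline a+o(|y-y_0|)$. Symmetrically, $\underline v\ge\underline a-o(|y-y_0|)$.}

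The sup-convolutions $p$ of $\overline v$ decrease to $\overline v$. On compact subsets of $B_1$ they are eventually semiconvex subsolutions, so $\operatorname{div}N(\nabla p)\ge0$ in the sense of distributions. Testing with $(p+M)$ times a cutoff function bounds $\int|\nabla p|$ locally. Hence $\overline v\in BV_{loc}$.

Let $E$ be the subgraph of $p$. Its outer unit normal, extended to be independent of $z_1$, has nonpositive divergence. Integrating over $E\cap B_s(X)$ gives
$$\mathcal H^n(\p E\cap B_s(X))\le\mathcal H^n(E\cap\p B_s(X))\qquad\mbox{for a.e. small }s .$$
By the isoperimetric inequality, $\mathcal V(s)=|E\cap B_s(X)|$ satisfies $\mathcal V^{n/(n+1)}\le C\mathcal V'$. Therefore
\be\label{dens}
|E\cap B_s(X)|\ge c(n)s^{n+1}\qquad\mbox{for }X\in\overline E .
\ee
By monotone convergence, \eqref{dens} also holds for the subgraph of $\overline v$.

As $\overline v\in BV_{loc}$, for a.e.\ $y_0$ there is an affine $\overline a$ with $\overline a(y_0)=\overline v(y_0)$ and $\int_{B_r(y_0)}|\overline v-\overline a|=o(r^{n+1})$, see \cite[Section 6.1]{EG}. Fix $\tau\in(0,1)$ and suppose $\overline v(y)\ge\overline a(y)+\tau r$ for some $y\in B_{r/2}(y_0)$. A ball of radius $c\tau r$ centered at $(y,\overline a(y)+\tau r)$ lies above the graph of $\overline a$. By \eqref{dens} the integral is then at least $c(\tau r)^{n+1}$, which is impossible for small $r$.

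\smallskip
{\it Step 3: $\overline v=\underline v$ almost everywhere.}

Let $y_0$ be as in Step 2. Fix a small $\beta$, and then $\eps$ so small that Lemmas \ref{l1} and \ref{l3} apply with $\sigma=\beta$. For $r$ small and then $k$ large we have $\eps_k\le\eps r$ and
$$v_k\le\overline a+\beta\eps r\ \mbox{ in }B_{2r}(y_0),\qquad v_k(y_k)\ge\overline a(y_k)-\beta\eps r,$$
for suitable $y_k\to y_0$. The ellipsoid
$$E_k:=\{|y-y_k|^2+(\nabla\overline a\cdot(y-y_k))^2<r^2\}$$
is a ball of radius $r$ in the coordinates that Section \ref{s2} attaches to the affine map $(\overline a,l)$. So, after rescaling, the two lemmas apply in $E_k$ to
$$f=\max\Big\{-1,\ \frac{v_k-\overline a}{\eps r}+\beta\frac{|w_k|^2}{(\eps r)^2}\Big\}.$$
Since $f(y_k)\ge-\beta$, the average of $f$ over $E_k$ is at least $-2\beta$. Since $f\le2\beta$, we get $|\{f=-1\}\cap E_k|\le4\beta|B_r|$. In the rest of $E_k$ we have $v_k\ge\overline a-2\eps r$.

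In the same way $v_k\le\underline a+2\eps r$ in another ellipsoid, except in a set of measure $4\beta|B_r|$. Both ellipsoids contain $B_{cr}(y_0)$, where $c$ depends only on $\nabla\overline a$ and $\nabla\underline a$. If $8\beta<c^n$, the two inequalities hold at a common point of this ball. Letting $r\to0$ we obtain $\overline v(y_0)\le\underline v(y_0)$.

\smallskip
{\it Step 4: conclusion.}

Choose $\rho\in(3/4,1)$ such that $\overline v=\underline v$ a.e.\ on $\p B_\rho$. Take smooth functions $\varphi_j^+\downarrow\overline v$ and $\varphi_j^-\uparrow\underline v$ on $\p B_\rho$, and let $h_j^\pm$ solve the minimal surface equation with these data. By Step 1 and comparison,
$$h_j^-\le\underline v\le\overline v\le h_j^+\qquad\mbox{in }B_\rho .$$
The $h_j^\pm$ converge monotonically, and locally smoothly, to solutions $h^\pm$. Integration by parts gives
$$\int_{B_\rho}\big(N(\nabla h_j^+)-N(\nabla h_j^-)\big)\cdot\nabla(h_j^+-h_j^-)\le2\int_{\p B_\rho}(\varphi_j^+-\varphi_j^-)\to0 .$$
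Since $N$ is strictly monotone, $h^+-h^-$ is a nonnegative constant. This constant is at most $h_j^+-h_j^-$, hence at most $\varphi_j^+-\varphi_j^-$ on $\p B_\rho$, so it is zero. Therefore $\overline v=\underline v=h^+$ in $B_\rho$, and $v_k\to h^+$ uniformly in $B_{1/2}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
After a translation and a dilation, it suffices to obtain the estimates near $y=0$ when the hypotheses hold for $|y|<1$. Let $h$ be given by Lemma \ref{l4}, and let $a$ be its affine part at $0$. Then $|\nabla a|\le C$ and
$$|u-(a,l)|\le Cr^2+\eta+\eps\quad\mbox{in }B_r,\qquad C=C(n,M).$$
We choose $r$, then $\eta$, then $\eps$, so that the right side is at most $\eps_0(n)r$. The norm attached to $(a,l)$ lies between $|y|$ and $C|y|$. So \eqref{est} shows that $u$ is analytic near $0$, and it bounds all derivatives of $u-(a,l)$ in a ball of radius $c(n,M)$. In that ball $g^{ij}w_{ij}=0$ is a uniformly elliptic equation with controlled coefficients. Since $|w|\le\eps$, the Schauder estimates give the bounds for $w$.
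\end{proof}

\section{Proof of Theorem \ref{T3}}

Here $n=2$, and balls refer again to the variable $x$. Let
$$E(M,r):=\max_{x,x'\in\overline B_r}\big(|u(x)-u(x')|-M|x-x'|\big)\ge0 .$$

\begin{lem}\label{l5}
If $1\le M<M'$ and $0<d<r<1$, then
$$E(M',r-d)\le\frac{CM'}{(M'-M)\,d}\,E(M,r)^2,$$
with $C$ an absolute constant.
\end{lem}

\begin{proof}
Let $E=E(M,r)$, and let $a,b\in\overline B_{r-d}$ satisfy
$$\alpha:=|u(a)-u(b)|-M'|a-b|>0 .$$
Choose a unit vector $\xi$ so that $f=\xi\cdot u$ has $f(a)-f(b)=|u(a)-u(b)|$. The function
$$g(x):=\min_{x'\in\overline B_r}\big(f(x')+M|x-x'|\big)$$
is $M$-Lipschitz in $\R^2$, and $g\le f\le g+E$ in $\overline B_r$. We extend $f$ from $\overline B_r$ to a continuous function in $\R^2$ that satisfies the same inequalities. For $|p|=M'$ put
$$l_p(x):=\frac{f(a)+f(b)}2+p\cdot\Big(x-\frac{a+b}2\Big).$$
Then $f-l_p$ is at least $\alpha/2$ at $a$ and at most $-\alpha/2$ at $b$.

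The function $g-l_p$ decreases in the direction $p$ at a rate of at least $M'-M$. Hence the sets
$$U_p^+:=\{g>l_p\}\subset\{f>l_p\},\qquad U_p^-:=\{g+E<l_p\}\subset\{f<l_p\}$$
are a subgraph and a supergraph of Lipschitz functions, and they are connected. There is $\lambda$, independent of $p$, such that $\mp tp\in U_p^\pm$ for all $t\ge\lambda$.

\smallskip
{\it Step 1: for some $p$, either $a$ cannot be joined to $U_p^+$ in $\{f>l_p\}$, or $b$ cannot be joined to $U_p^-$ in $\{f<l_p\}$.}

Otherwise, for each $p$ there are a path $\gamma^+$ from $a$ to $-\lambda p$ in $\{f>l_p\}$ and a path $\gamma^-$ from $b$ to $\lambda p$ in $\{f<l_p\}$. They are disjoint, so $\gamma^-(s)-\gamma^+(t)$ has a continuous argument on $[0,1]^2$. We normalize it at $(0,0)$ by a fixed argument of $b-a$. Its value $\vartheta(p)$ at $(1,1)$ is an argument of $p$.

Compute $\vartheta(p)$ by varying first $t$ and then $s$. If $\gamma^+$ is replaced by another such path, the result changes by $2\pi$ times the winding number around $b$ of a loop in $\{f>l_p\}$. This number is zero, since $b$ is joined to infinity in $\{f<l_p\}$. By symmetry $\vartheta(p)$ does not depend on $\gamma^-$ either. The paths for $p$, prolonged by short segments, serve for all nearby slopes. So $\vartheta$ is a continuous branch of the argument on the circle $|p|=M'$, which is absurd.

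\smallskip
{\it Step 2: a thin component.}

Let $U$ be the component of $a$ in $\{f>l_p\}$, or of $b$ in $\{f<l_p\}$, given by Step 1. It meets neither $U_p^+$ nor $U_p^-$, so $g\le l_p\le g+E$ in $\overline U$. The function $\psi:=|f-l_p|$ satisfies
$$0<\psi\le E\ \mbox{ in }U,\qquad\psi=0\ \mbox{ on }\p U,$$
and $\psi\ge\alpha/2$ at a point of $U\cap\overline B_{r-d}$.

Rotate so that $p$ points in the $x_2$ direction, and let $x_2=c(x_1)$ be the curve $\{g=l_p\}$. In $\overline U$ we have $|x_2-c(x_1)|\le E/(M'-M)$. Let $Y(t)$ be the point of $\Gamma$ over $(t,c(t))$. By the definition of $E$,
\be\label{thin}
|(x,u(x))-Y(x_1)|\le s:=\frac{2M'E}{M'-M}\qquad\mbox{for }x\in\overline U,
\ee
provided $x$ and $(x_1,c(x_1))$ lie in $\overline B_r$.

\smallskip
{\it Step 3: let $R=128s$. If $x^0\in U$ and $\overline B_{2R}(x^0)\subset B_r$, then there is $x^1\in U\cap B_{2R}(x^0)$ with $\psi(x^1)\ge(1+\frac1{80})\psi(x^0)$.}

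Let $t_0=x^0_1$, and let $t_-<t_0<t_+$ be the parameters nearest to $t_0$ with $|Y(t_\pm)-Y(t_0)|=R$. They exist because the first coordinate of $Y(t)$ is $t$. The set $D:=\overline U\cap\{t_-\le x_1\le t_+\}$ is contained in $\overline B_{R+2s}(x^0)$. Put
$$v_\pm:=\frac{Y(t_\pm)-Y(t_0)}R,\qquad Q(V):=|V|^2-\tfrac32(v_+\cdot V)^2-3(v_++v_-)\cdot V .$$
Then $\triangle_LQ\ge1$ for every $2$-plane $L$. Moreover
$$Q(v_+)\le-\tfrac12,\qquad Q(v_-)=-\tfrac12-\tfrac32(1+v_+\cdot v_-)^2\le-\tfrac12,$$
and $Q\le16$, $|\nabla Q|\le16$ for $|V|\le2$. Let $q(x):=Q\big(((x,u(x))-Y(t_0))/R\big)$. By \eqref{thin},
$$q\le16\ \mbox{ in }D,\qquad q(x^0)\ge-\tfrac18,\qquad q\le-\tfrac38\ \mbox{ on }D\cap\{x_1=t_\pm\}.$$

Let $x^1$ be a maximum point of $\psi+\mu q$ in $D$, with $\mu=\psi(x^0)/20$. In $U\cap B_r$ the function $\psi$ is the restriction to $\Gamma$ of an affine function. So, by Definition \ref{d1}, $x^1$ is not in $U\cap\{t_-<x_1<t_+\}$. It is not on $\p U$, because $16\mu<\psi(x^0)-\mu/8$. Hence $x^1\in U\cap\{x_1=t_\pm\}$, and $\psi(x^1)\ge\psi(x^0)+\mu/4$. This proves Step 3.

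\smallskip
Starting from $a$ or $b$, we can apply Step 3 a number $J=\lceil d/(2R)\rceil-1$ of times. Thus
$$E\ge\Big(1+\frac J{80}\Big)\frac\alpha2\ge\frac{d\,\alpha}{320R},$$
which is the desired bound for $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $E_j=E\big((2-2^{-j})M,\ \frac12+2^{-j-2}\big)$. Lemma \ref{l5} gives $E_{j+1}\le C4^jE_j^2$. So $E_j\to0$ if $E_0\le\eps_0$, and then $u$ is $2M$-Lipschitz in $B_{1/2}$.

By uniform continuity, every viscosity solution satisfies the hypothesis locally for some large $M$. Hence it is locally Lipschitz. Lipschitz viscosity solutions in two variables are analytic by \cite[Theorem 1.2]{D2}.
\end{proof}

\section{Proof of Theorem \ref{T4}}

\begin{lem}\label{l6}
If $X=(x,u(x))$ and $B_r(x)\subset\subset\Omega$, then
$$\mathcal H^n(\Gamma\cap B_r(X))\ge c(n,m)\,r^n .$$
\end{lem}

\begin{proof}
Assume $X=0$ and $r=1$. We use Lemma \ref{l2} with $Z=\Gamma\cap\overline B_1$ and $\psi=|P|^2/2$. For $|Y|<1/4$ the maximizer is a point of $Z$ nearest to $Y$, so it lies in $B_{1/2}$. For a.e.\ such $Y$, Definition \ref{d1} gives an $n$-plane on which the trace of $T-I$ is nonpositive. So $T$ has $n$ eigenvalues which are at most $n$. Letting $\gamma\to0$, we see that $S$ has $n$ eigenvalues which are at least $1/n$.

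The sum of the principal $n\times n$ minors of $S$ is therefore at least $n^{-n}$. Hence there is a coordinate $n$-plane $\Pi$ whose minor is at least $c$ on a subset of $B_{1/4}$ of measure at least $c$. By Fubini's theorem, some translate of $\Pi$ meets this subset in a set of $n$-dimensional measure at least $c$. Apply \eqref{area} to the restriction of $g$ to this translate. It shows that the projection of $\Gamma\cap\overline B_{1/2}$ onto $\Pi$ has measure at least $c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \cite{S} it suffices to show that $u$ is differentiable a.e.

By Eilenberg's inequality \cite[2.10.25]{F}, the length of the graph of $u$ over a line in a coordinate direction is, locally, an integrable function of the line. Hence $u\in BV_{loc}$. So almost all of $\Omega$ is covered by countably many closed sets $E$, on each of which $u$ agrees with a Lipschitz map $\tilde u$, see \cite[Section 6.6]{EG}.

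Fix one such $E$. The Radon measure
$$\mu(B):=\mathcal H^n\big(\Gamma\cap((B\setminus E)\times\R^m)\big)$$
vanishes on $E$. Thus $\mu(B_r(x_0))=o(r^n)$ for a.e.\ $x_0\in E$, and we may also assume that $\tilde u$ is differentiable at $x_0$.

Fix $\tau\in(0,1)$ and suppose $|u(x)-\tilde u(x)|\ge\tau r$ for some $x\in B_{r/2}(x_0)$. A ball of radius $c\tau r$ centered at $(x,u(x))$ then misses the graph of $\tilde u$. Lemma \ref{l6} gives $\mu(B_r(x_0))\ge c(\tau r)^n$, which is impossible for small $r$. Hence $u-\tilde u=o(|x-x_0|)$, and $u$ is differentiable at $x_0$.
\end{proof}

\section{Proof of Theorem \ref{T5}}

It suffices to treat $n=m=3$, since adding dummy variables and zero components preserves Definition \ref{d1}.

The graph will be a limit of thick sets that satisfy the maximum principle and whose fibers over $x$ shrink to points. These sets are unions of pieces, each lying over a segment. In $\R^3$ the segments that carry different values of $z$ can be kept apart.

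\subsection{Cells and webs}
A {\it slice} is the product of $\R^3_z$ with a line of $\R^3_x$ parallel to a coordinate axis. A {\it cell} is a set
$$P=\{\Phi\le0\}\cap\overline D,$$
where $D$ is a bounded open subset of a slice and $\Phi$ is smooth near $\overline D$ in the slice. We require that on $\{\Phi=0\}\cap\overline D$ the gradient of $\Phi$ does not vanish and $\triangle_L\Phi<0$, where $L$ is the three-dimensional tangent space of $\{\Phi=0\}$. The {\it rim} of $P$ is $P\cap\p D$. We say that $P$ {\it passes through} $X$ if $X\in P\cap D$. For instance, a closed ball in a slice is a cell, with $\Phi\equiv-1$. We need three facts.

\smallskip
(a) {\it If $P$ passes through $X$ and $H|_P$ has a local maximum at $X$, then $\triangle_LH(X)\le0$ for some $3$-plane $L\perp\nabla H(X)$.}

If $\Phi(X)<0$, any $3$-plane in the slice will do. Otherwise $\nabla H=t\nabla\Phi$ in the slice at $X$, with $t\ge0$, and $\triangle_LH\le t\triangle_L\Phi\le0$ on the tangent space.

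\smallskip
(b) {\it If $P$ passes through $X$, there are arbitrarily small cells $P'\subset P$ through $X$ whose rim lies in the interior of $P$ relative to the slice.}

If $\Phi(X)<0$, take a ball. Otherwise use $\Phi+\eta|\cdot-X|^2$, with $\eta>0$ small, in a small ball centered at $X$.

\smallskip
(c) {\it Let $I$ be a segment of length $\ell$ parallel to an axis, and let $\tau$ be the signed distance from its midpoint. The tube
$$\{x\in I,\ |z-z_0|\le\rho(\tau)\},\qquad\rho(\tau):=3\ell+\tau^2/\ell,$$
is a cell of diameter at most $7\ell$. Its rim lies over the endpoints of $I$.}

Indeed, take $\Phi=|z-z_0|^2-\rho^2$ and $D=\operatorname{int}I\times B_{4\ell}(z_0)$. Then $\triangle_L\Phi$ is a positive multiple of
$$\frac2\rho-\frac{\rho''}{1+\rho'^2}\le\frac2{3\ell}-\frac1\ell<0 .$$

\begin{defn}
A compact set $K\subset\R^6$ is a {\it web over $B_R$ of width} $\delta=(\delta_1,\delta_2,\delta_3)$ if the following holds for every $x\in B_R$. The fiber $K_x=\{z\,|\,(x,z)\in K\}$ is nonempty, $|z_i-z_i'|<\delta_i$ for $z,z'\in K_x$, and through each point of $\{x\}\times K_x$ passes a cell contained in $K$.
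\end{defn}

\begin{prop}[Refinement]\label{p2}
Let $K$ be a web over $B_R$ of width $\delta$, let $R'<R$, and let $k\in\{1,2,3\}$. For all large $\lambda$ there is a web $K'$ over $B_{R'}$ of width $\delta'$, where
$$\delta_k'=10^{-4}\delta_k,\qquad\delta_i'=11\delta_i\ \mbox{ for }i\ne k,$$
with the following properties.

{\rm(i)} If $x\in B_{R'}$, $z\in K_x$ and $z'\in K'_x$, then $|z_i'-z_i|\le5\delta_i$ for all $i$.

{\rm(ii)} Every closed coordinate cube of side $1/\lambda$ in $B_{R'}$ contains points $x^0,x^1$ such that $z^1_k-z^0_k\ge4\delta_k$ for all $z^0\in K'_{x^0}$ and $z^1\in K'_{x^1}$.
\end{prop}

\begin{proof}
{\it Step 1: thickening.} Let $\|z\|:=\max|z_i|/\delta_i$, and fix $R''\in(R',R)$. By compactness there is $0<r<(R-R'')/2$ such that
$$\|z-z'\|\le1\qquad\mbox{if}\quad|x|\le R'',\quad|x-x'|\le2r,\quad z\in K_x,\quad z'\in K_{x'}.$$
Define
$$F(x,z):=\min_{(x',z')\in K}\Big(\|z-z'\|+\frac3r|x-x'|\Big),\qquad\hat K:=\{F\le3,\ |x|\le R''\}.$$
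For $|x|\le R''$ and $z''\in K_x$ we have
\be\label{F}
F(x,z)\le\|z-z''\|,\qquad\mbox{and}\qquad\|z-z''\|\le F(x,z)+1\ \mbox{ if }F(x,z)\le4 .
\ee
If $X\in\hat K$ and $F(X)=3$, then a minimizer $X'=(x',z')$ has $z'\ne z$. Otherwise $|x-x'|=r$, and $F(X)\le\|z'-z''\|\le1$. This has two consequences.

First, through every $X\in\hat K$ pass arbitrarily small cells with rim in $\{F<3\}$. This is clear if $F(X)<3$. If $F(X)=3$, take a small cell $P'\subset K$ through $X'$ as in (b), and translate it by $X-X'$. Each point of the rim of $P'$ can be moved slightly in the direction $(0,z-z')$ without leaving $K$. Hence $F<3$ on the translated rim.

Second, $\hat K_x$ is the closure of the open set $\{F(x,\cdot)<3\}$. This open set is connected, since it is a union of $\|\cdot\|$-balls whose centers lie in one of them, namely $\{\|z-z''\|<3\}$. Let $h^+(x)$ and $h^-(x)$ be the maximum and the minimum of $z_k$ on $\hat K_x$. They are continuous, being both upper and lower semicontinuous. The coordinate $z_k$ takes every value in $(h^-,h^+)$ on $\{F(x,\cdot)<3\}$. By \eqref{F},
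$$6\delta_k\le h^+-h^-\le8\delta_k .$$
We set
$$\theta(x,z):=\frac{z_k-h^-(x)}{h^+(x)-h^-(x)},\qquad\sigma:=10^{-7},\qquad\mathcal T:=\{0,\sigma,2\sigma,\dots,1\}.$$

Call a cell {\it small} if each translate of it that meets $\hat K\cap\{|x|\le R'\}$ lies in $\{|x|\le R'',\ F\le4\}$, and $\theta$ oscillates by at most $\sigma$ on that translate. All cells of sufficiently small diameter are small. The conditions obtained above are open, so by compactness there are $\mu>0$ and finitely many small cells $P_1,\dots,P_J$ such that:

\smallskip
(A) through every $X\in\hat K$ with $|x|\le R'$ passes a translate of some $P_i$ whose rim lies in $\{F\le3-3\mu\}$;

(B) for every $|x|\le R'$ and $t\in\mathcal T$ there is $z$ with $F(x,z)\le3-3\mu$ and $|\theta(x,z)-t|\le\sigma$.

\smallskip
None of this depends on $\lambda$.

\smallskip
{\it Step 2: a periodic pattern.} Let
$$d_i(x):=2\operatorname{dist}(\lambda x_i,\mathbb Z)\in[0,1],\qquad f(x):=\mbox{the median of }d_1,d_2,d_3 .$$
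Fix $t\in[0,1]$. We use two properties of $f$.

\smallskip
(C) If $d_1=d_2=d_3=t$ at $x$, then $f=t$ on the three coordinate lines through $x$.

(D) Otherwise, $x$ is an interior point of a coordinate segment $I$, of length $t/\lambda$ or $(1-t)/\lambda$, on which $|f-t|\le|f(x)-t|$. At each endpoint of $I$, one more of the $d_i$ equals $t$ than at $x$.

\smallskip
Property (C) is clear. For (D) we may assume, by the symmetry $d_i\mapsto1-d_i$, that $d_1\le d_2\le d_3$ and $d_2\le t$ at $x$. If $d_1<t$, let $x_1$ vary in the closure of its component of $\{d_1<t\}$. The median then stays in $[d_2,t]$. If not, then $d_1=d_2=t<d_3$, and we let $x_3$ vary in the closure of its component of $\{d_3>t\}$. The median then stays equal to $t$.

We take $\lambda$ so large that all tubes over segments of length at most $1/\lambda$ are small, and $F$ oscillates by at most $\mu$ on each of them. The {\it models} are the cells $P_i$ and, up to translation, the finitely many tubes over coordinate segments of length $t/\lambda$, $0<t\in\mathcal T$.

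\smallskip
{\it Step 3: the new web.} For $j=0,1,2,3$ and $t\in\mathcal T$, let $S_j(t)$ be the set of points $X$ with $|x|\le R'$ such that at least $j$ of the numbers $d_i(x)$ equal $t$, and
$$F(X)\le3-(3-j)\mu,\qquad|f(x)-t|\le6\sigma,\qquad|\theta(X)-t|\le(j+1)\sigma .$$
Let $S\subset\hat K$ be the union of these compact sets. A translate of a model is {\it admissible} if its rim lies in $S\cup\{|x|\ge R'\}$ and it is contained in the compact set
$$\mathcal N:=\{|x|\le R'',\ F\le4,\ |\theta-f|\le11\sigma\}.$$
We define $K'$ as the union of all admissible cells. It is compact, because there are finitely many models and admissibility is a closed condition on the translation.

We claim that an admissible cell passes through every $X\in S$. Let $X\in S_j(t)$, with $j$ as large as possible for this $t$.

If $j<3$, then exactly $j$ of the $d_i(x)$ equal $t$. Take the tube with $z_0=z$ over the segment $I$ from (D). It passes through $X$, and on it
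$$|f-t|\le6\sigma,\qquad|\theta-t|\le(j+2)\sigma,\qquad F\le3-(2-j)\mu .$$
So it lies in $\mathcal N$, and the part of its rim over $B_{R'}$ lies in $S_{j+1}(t)$.

If $j=3$, take the cell from (A). On it $f=t$ by (C), and $|\theta-t|\le5\sigma$, so it lies in $\mathcal N$. Let $X'$ be a point of its rim over $B_{R'}$. Then $F(X')\le3-3\mu$, so $\theta(X')\in[0,1]$. Choose $t'\in\mathcal T$ with $|\theta(X')-t'|\le\sigma$. Then $|f(x')-t'|\le6\sigma$, and $X'\in S_0(t')$. This proves the claim.

\smallskip
{\it Step 4: verification.} A point of $K'$ over $B_{R'}$ belongs to an admissible cell. Either this cell passes through it, or the point is on the rim. In the second case it lies in $S$, and the claim gives another admissible cell through it.

Given $x\in B_{R'}$, use (B) with $|t-f(x)|\le\sigma$. This produces a point of $S_0(t)\subset K'$ over $x$, so $K'_x\ne\emptyset$.

Since $K'\subset\mathcal N$, \eqref{F} gives (i) and the widths $11\delta_i$. Moreover, for $z\in K'_x$,
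$$\big|z_k-h^-(x)-f(x)\,(h^+(x)-h^-(x))\big|\le88\sigma\delta_k .$$
This gives the width $10^{-4}\delta_k$. It also gives (ii). Indeed, each cube of side $1/\lambda$ contains points with $f(x^0)=0$ and $f(x^1)=1$, and $h^+(x^1)-h^-(x^0)\ge5\delta_k$ if $\lambda$ is large.
\end{proof}

\subsection{The limit}
By (b) and (c) with $\ell=4$, the set
$$K^0:=\{|x|\le2,\ |z|\le12+x_1^2/4\}$$
is a web over $B_2$ of width $\delta^0=(27,27,27)$. We apply Proposition \ref{p2} repeatedly, with radii that decrease to $1$ and with $k=1,2,3,1,2,3,\dots$. At step $j$ we pass from $K^j$ to $K^{j+1}$, using a large $\lambda_j$.

The widths do not depend on the $\lambda_j$, and $\delta^{j+3}=0.0121\,\delta^j$. By (i), the fibers $K^j_x$ converge to a single point $u(x)$, uniformly in $x\in B_1$. The map $u$ is continuous, because each $K^j$ is compact and the diameters of the fibers tend to $0$.

Suppose $H$ has a local maximum on the graph of $u$ at $X$. Then $H-|\cdot-X|^4$ has local maxima on $K^j$ at points $X_j\to X$. A cell contained in $K^j$ passes through $X_j$, so (a) provides a $3$-plane $L_j$ there. Any limit of the $L_j$ satisfies the conditions of Definition \ref{d1} at $X$. Hence $u$ is a viscosity solution.

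Finally, consider a step $j$ with $k=1$. By (i), the first component of $u(x)$ differs from that of any point of $K^{j+1}_x$ by at most
$$\sum_{i>j}5\delta_1^i=\frac{5\cdot10^{-4}(1+11+121)}{1-0.0121}\,\delta^j_1<\delta_1^j .$$
By (ii), $\osc u\ge2\delta_1^j$ on every coordinate cube of side $1/\lambda_j$ in $B_1$, and hence on every ball of radius $1/\lambda_j$ in $B_1$. It remains to choose $\lambda_j\ge j$ so large that $j\,\omega(1/\lambda_j)\le\delta_1^j$. \qed

\end{document}
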